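\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cy}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ttt}{{\cal T}}
\newcommand{\kkk}{{\cal K}}
\newcommand{\ccc}{{\cal C}}
\newcommand{\iv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Groups with almost quadratic Dehn functions and no simply connected asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every unbounded non-decreasing computable function $g$, we construct a multiple HNN extension of a free group with Dehn function $O(n^2g(n))$, linear isodiametric function and no simply connected asymptotic cones. This bound is optimal. Moreover, the Dehn function is $O(n^2)$ on an infinite set of integers.
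\end{abstract}

\section{Introduction}

Fix a finite presentation of a group $G$, and let $w$ be a word representing $1$. The {\em area} of $w$ is the least number of cells in a van Kampen diagram for $w$. The {\em Dehn function} $\delta(n)$ is the largest area of such a word of length at most $n$. Using diameters of diagrams in place of areas, one gets the {\em isodiametric function}.

The {\em filling length} of $w$ is the least $L$ such that free insertions, free cancellations and applications of relations turn $w$ into the empty word through words of length at most $L$. Such a process expresses $w$ as a product of conjugates of relators by words of length at most $L+O(1)$. So if the filling length is {\em linear}, that is $O(|w|)$, then the isodiametric function is linear too.

Let $\omega$ be a non-principal ultrafilter on $\mathbb N$, and let $d=(d_n)$ tend to infinity. Consider the sequences $(x_n)$ in $G$ with $\dist(1,x_n)=O(d_n)$, with the pseudometric $\lim_\omega \dist(x_n,y_n)/d_n$. The associated metric space is the {\em asymptotic cone} $\Con_\omega(G,d)$.

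If all asymptotic cones of a group are simply connected, then its Dehn function is polynomially bounded and its isodiametric function is linear (Gromov \cite{Gromov}), and so is its filling length (Riley \cite{Riley}). In the other direction, Papasoglu \cite{Pap} showed that $\delta(n)=O(n^2)$ makes all the cones simply connected. Ol'shanskii and Sapir \cite{OS} found a multiple HNN extension of a free group with cubic Dehn function and linear isodiametric function, none of whose cones is simply connected. They stated without proof that $n^3$ can be lowered to $n^2\log n$ \cite[Remark 1.2]{OS}. Ol'shanskii \cite{Ol07} then constructed a group of the same kind with Dehn function $O(n^2\log n/\log\log n)$. It has a non-simply connected cone, but also a simply connected one \cite{OS07}. Dehn functions still closer to $n^2$, such as $n^2\log\log n$, were realized in \cite{Ol18} using hub relations; the main theorem there does not address diameters or cones. We show that nothing has to be left of the gap above Papasoglu's theorem.

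\begin{theorem}\label{main}
Let $g\colon\mathbb N\to\{1,2,\dots\}$ be non-decreasing, unbounded and computable. There is a finitely presented multiple HNN extension $G$ of a free group such that
\begin{enumerate}
\item[(1)] $\delta(n)=O(n^2g(n))$ and $\liminf_{n\to\infty}\delta(n)/n^2<\infty$;
\item[(2)] the filling length and the isodiametric function of $G$ are linear;
\item[(3)] no asymptotic cone of $G$ is simply connected.
\end{enumerate}
\end{theorem}

Computability cannot be dropped, and the theorem gives all the bounds that are possible.

\begin{cy}\label{sharp}
For a non-decreasing function $g\colon\mathbb N\to\{1,2,\dots\}$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some finitely presented group with Dehn function $O(n^2g(n))$ has a non-simply connected asymptotic cone.
\item[(b)] Some finitely presented group has properties (1)--(3).
\item[(c)] $g$ is bounded below by an unbounded non-decreasing computable function.
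\end{enumerate}
\end{cy}

\begin{rk}
The second half of (1) is also sharp. If $\delta(n)=O(n^2)$ on a union of intervals $[d_i/\lambda_i,\lambda_id_i]$ with $d_i,\lambda_i\to\infty$, then $\Con_\omega(G,(d_i))$ is simply connected \cite[Lemma 2.4]{OS07}.
\end{rk}

The group $G$ is a hub-free $S$-machine in the sense of \cite{SBR,OS06}. It has computations of length about $T$ whose words are $2^m$ times longer in the middle than at the ends, where $m$ is dictated by a slow clock. Copies of such a computation, placed side by side, give a loop of length $O(T)$ which cannot be cut into substantially fewer than $2^m$ much shorter loops. This use of wide computations comes from \cite{OS06,Ol07}, and our lower bound for the number of pieces adapts the argument of \cite{OS}. The new ingredients are a machine in which all such expansions are controlled by the clock, and an area estimate which loses no logarithmic factor. We borrow three standard devices: Minsky's coding of counters by exponents of primes \cite{Minsky}, recording the history to make a machine reversible \cite{Bennett}, and heavy paths in trees \cite{ST}.

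\section{The group}

A {\em clock} is a deterministic machine with finitely many states and finitely many counters. It starts in a state $s_0$ with all counters equal to $0$. Each state carries one command: either ``add $1$ to a given counter and go to $s'$'', or ``if a given counter is positive, subtract $1$ from it and go to $s'$; otherwise go to $s''$''. Each state also {\em displays} one of the counters. Let $m(j)$ be the number displayed after $j$ steps.

\begin{lemma}\label{clock}
For $g$ as in Theorem \ref{main}, there is a clock such that $2^{m(j)}\le g(j)$ for all $j$, and the sequence $m(0),m(1),\dots$ consists of consecutive blocks $h,\dots,h,h-1,\dots,1,0$ for $h=0,1,2,\dots$.
\end{lemma}

\proof Two counters are displayed in turn. At the start of stage $h$ the displayed one contains $h$, the other contains $0$, and an auxiliary counter contains a copy of $h$. Counter machines compute all computable functions \cite{Minsky}. So, using auxiliary counters only, the clock can find $j_h$ with $g(j_h)\ge2^{h+1}$ and then make at least $j_h$ further steps. Next it loads $h+1$ into the second display counter. It then decreases the displayed counter at every step until it finds it empty, and starts stage $h+1$ with the two counters interchanged. That stage begins after time $j_h$, which gives the inequality.
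\endproof

Fix this clock, and note that
\begin{equation}\label{m}
m(j)\le j,\qquad m(j+1)\ge m(j)-1 .
\end{equation}
From now on, the constants implied in $O(\cdot)$ and $\asymp$ depend only on the clock.

We first build a machine with four integer registers $x=(x_1,\dots,x_4)$. An {\em instruction} leads from one state to another and acts by a partial injection
\begin{equation}\label{instr}
(r_i+p_iy_i)_{i=1}^4\ \mapsto\ (r'_i+p'_iy_i)_{i=1}^4 ,
\end{equation}
where $r_i,r_i'\in\Z$ and $p_i,p_i'$ are positive integers. The parameter $y$ ranges over all of $\Z^4$, or over the vectors with $y_2=y_1$ (a {\em comparison}), or over those with $y_2=0$ (a {\em zero test}).

Name the counters of the clock by distinct primes, and let $M$ be their product. The content of the counter $q$ will be the exponent of $q$ in $x_3$. The states of the new machine are the states of the clock, a state $\star$, and a state $\bar q$ for each counter $q$. The instructions depend on a number $B$ chosen below, and act on $x_1,x_2,x_3$ as follows.
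\begin{enumerate}
\item[(I1)] Two comparisons lead from $\star$ to $s_0$. Both are defined if $x_1=1+(B-1)x_2$ and $x_3\equiv1\pmod M$, and they keep $x_1,x_2,x_3$.
\item[(I2)] For each clock state $s$ and each residue class modulo $M$, one instruction leaves $s$. It is defined if $x_2\equiv1\pmod B$ and $x_3$ lies in that class. It keeps $x_1$, replaces $x_2$ by $(x_2-1)/B$, and performs a step of the clock. That is, it multiplies $x_3$ by $(M+1)q$, $(M+1)/q$ or $M+1$, according as the command of $s$ increases the counter $q$, decreases it, or finds it empty, and it leads to the state prescribed by the command.
\item[(I3)] For each clock state $s$, a zero test leads from $s$ to $\bar q$, where $q$ is the counter displayed by $s$. It is defined if $x_2=0$, and it keeps $x_1,x_2,x_3$.
\item[(I4)] For each $q$, one instruction leads from $\bar q$ to $\bar q$. It is defined if $2\mid x_1$ and $q\mid x_3$. It halves $x_1$, keeps $x_2$, and multiplies $x_3$ by $(M+1)/q$.
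\end{enumerate}
The number $K$ of instructions does not depend on $B$. Number them $0,\dots,K-1$, and let instruction number $\iota$ replace $x_4$ by $Kx_4+\iota$. All of them have the form (\ref{instr}). Put
$$A=\max\{K,M(M+1)\},\qquad B=2A^2,\qquad T_j=jB^j .$$

Let $\ccc$ be the directed graph whose vertices are the pairs $(s,x)$ with $x\in\Z^4$, and whose edges are the applications of instructions. The {\em norm} of a vertex is $\|x\|=1+\max_i|x_i|$. Put
$$X_j=\Big(\star,\ \big(B^j,\tfrac{B^j-1}{B-1},1,0\big)\Big),\qquad j\ge1 .$$
A path is {\em reduced} if it has no backtracking; it may use edges in either direction.

\begin{lemma}\label{paths}
(a) There are exactly two maximal directed paths from $X_j$, and their first edges differ. Each consists of one edge (I1), $j$ edges (I2), one edge (I3) and $m(j)$ edges (I4). Their vertices have norm $O(B^j)$, and their last vertices have norm $O(2^{-m(j)}B^j)$. Every reduced path from $X_j$ is directed.

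(b) Let the ends of a reduced path in $\ccc$ have norm at most $\sigma$. Then either all its vertices have norm at most $\sigma$, or there is $j\ge1$ such that $\sigma\le B^j\le2^{m(j)}\sigma$, all vertices have norm at most $B^j+1$, the path has at most $4j+4$ edges, and $x_1=B^j$ along at least $j$ of them.
\end{lemma}

\proof At most one edge enters any vertex, since the residue of $x_4$ modulo $K$ determines the instruction. None enters a vertex with state $\star$. At most one edge leaves a vertex whose state is not $\star$. Along an edge, $|x_1|$ and $|x_2|$ do not increase, while $|x_3|$ and $|x_4|$ do not decrease.

Consider a directed path starting with (I1). At its start all counters are zero and $1+(B-1)x_2=x_1$. Each edge (I2) divides $1+(B-1)x_2$ by $B$. Hence (I3) applies after $j$ such edges if and only if initially $x_1=B^j$. In that case (I4) can be applied exactly $m(j)$ times, as $2^{m(j)}$ divides $B^j$. On the paths from $X_j$ we have $|x_3|,|x_4|\le A^{2j+2}\le A^22^{-m(j)}B^j$ by (\ref{m}), and at their ends $x_1=2^{-m(j)}B^j$, $x_2=0$. This proves (a).

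Since no two edges enter the same vertex, a reduced path is the union of two directed paths with a common origin. If one of them is trivial, then every $|x_i|$ is monotone along the path, and the first alternative of (b) holds. Otherwise both start with (I1). Then $|x_3|,|x_4|<\sigma$ throughout, and $|x_1|,|x_2|$ are bounded by the value of $|x_1|$ at the origin. If this value is less than $\sigma$, the first alternative holds again. If not, both directed paths use (I4), and the previous paragraph gives the second alternative.
\endproof

Next we turn this machine into an $S$-machine. Its states and positive rules are the vertices and edges of a finite graph $\Gamma$. Start with the states above, now called {\em main} states. For each instruction $e$ from $s$ to $s'$, attach a {\em gadget}: a path
$$s\xrightarrow{\tau_0}e_1\xrightarrow{\tau_1}e_2\xrightarrow{\tau_2}\cdots\xrightarrow{\tau_7}e_8\xrightarrow{\tau_8}s'$$
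with a loop $\lambda_l$ at each new state $e_l$. We suppress $e$ in the notation for these rules. The rules $\tau_l^{\pm1}$ are called {\em transitions}. For each positive rule $\theta$ and $i=1,\dots,4$ we specify a set $Y_i(\theta)\subseteq\{a_i,b_i\}$ and integers $\alpha_i(\theta),\beta_i(\theta)$. The integers not listed below are zero.
\begin{itemize}
\item $Y_i(\tau_l)=\{b_i\}$ if $i\le l<i+4$, and $Y_i(\tau_l)=\{a_i\}$ otherwise. Also $\alpha_i(\tau_0)=-r_i$ and $\alpha_i(\tau_8)=r_i'$.
\item $Y_i(\lambda_l)=\{a_i,b_i\}$. The pair $(\alpha_i,\beta_i)$ is $(-p_i,1)$ for $\lambda_i$ and $(p_i',-1)$ for $\lambda_{i+4}$.
\end{itemize}
If $e$ is a zero test, delete $\lambda_2$ and $\lambda_6$. If $e$ is a comparison, delete them too, but assign their pairs $(\alpha_2,\beta_2)$ to $\lambda_1$ and $\lambda_5$ respectively, and put $Y_2(\tau_1)=\{b_2\}$, $Y_2(\tau_5)=\{a_2\}$. Note that $\tau_0,\tau_8$ always allow only the letters $a_i$, and $\tau_4$ allows only the letters $b_i$.

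A {\em sector of type $i$} contains a reduced word $u$ in $a_i,b_i$. The rule $\theta^{\pm1}$ is applicable to it if $u\in\la Y_i(\theta)\ra$. With $(\alpha,\beta)=\pm(\alpha_i(\theta),\beta_i(\theta))$, the rule acts by one of the laws
\begin{equation}\label{laws}
u\mapsto a_i^{\alpha}ub_i^{\beta},\qquad u\mapsto a_i^{\alpha}ua_i^{-\alpha},\qquad u\mapsto b_i^{-\beta}ub_i^{\beta},
\end{equation}
the law being fixed for the sector. A sector with the first law is {\em straight}. The others are {\em folded}, and for them we require $u\ne1$. A {\em computation} of length $t$ is the successive application of the rules of a reduced path of length $t$ in $\Gamma$, its {\em history}, to four sectors. We require that either these sectors are straight and of types $1,2,3,4$ (a {\em standard} computation), or at least one of them is folded. We identify a vertex $(s,x)$ of $\ccc$ with the state $s$ and the words $a_1^{x_1},\dots,a_4^{x_4}$.

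\begin{lemma}\label{standard}
The history of a standard computation stays reduced when its loops are deleted. The non-empty standard computations that start and end in main states correspond to the non-trivial reduced paths in $\ccc$. Passing an edge with endpoint $(s,x)$ takes $\asymp\|x\|$ steps and involves words of length $O(\|x\|)$.
\end{lemma}

\proof A loop $\lambda$ changes both exponent sums of some sector, whereas a transition $\tau$ requires a specified one of them to vanish. So a subword $\tau\lambda^l\tau\iv$ with $l\neq0$ cannot occur. Thus between visits to main states the history crosses a whole gadget. In a forward crossing, the transitions force the $i$-th word to evolve as
$$a_i^{x_i}\to a_i^{x_i-r_i}\to\dots\to b_i^{y_i}\to\dots\to a_i^{p_i'y_i}\to a_i^{r_i'+p_i'y_i},\qquad x_i=r_i+p_iy_i,$$
where each of the two loops acting on it is applied with exponent $y_i$. For a comparison this forces $y_2=y_1$, and for a zero test $y_2=0$. Conversely, every admissible $y$ gives such a crossing. The estimates follow since $\|x\|\asymp\|y\|$.
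\endproof

Let the word $u$ of a straight sector of type $i$ have exponent sums $\xi$ in $a_i$ and $\eta$ in $b_i$. Define its {\em value} by
$$v=\begin{cases}\xi&\text{in a main state},\\ r_i+\xi+p_i\eta&\text{in the states }e_1,\dots,e_4,\\ r_i'+\xi+p_i'\eta&\text{in the states }e_5,\dots,e_8.\end{cases}$$
Only the rules $\tau_4^{\pm1}$ can change the value. When they are applied, $u=b_i^\eta$, and the value switches between $r_i+p_i\eta$ and $r_i'+p_i'\eta$. Further,
\begin{equation}\label{value}
|v|=O(|u|+1)\ \text{ always},\qquad |u|\le|v|+O(1)\ \text{ just before or after a transition},
\end{equation}
the latter because $u$ is then a power of one letter.

\begin{lemma}\label{width}
Suppose that the first and last words in all sectors of a computation of length $t$ have length at most $\sigma$, where $\sigma\ge1$. Then either all words of the computation have length $O(\sigma)$, or there is $j\ge1$ such that $t\asymp T_j$ and all words have length $O(2^{m(j)}\sigma)$.
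\end{lemma}

\proof During a run of one loop, the length of each word is a convex function of time. Indeed, in a straight sector write $u=a_i^\mu u'b_i^\nu$, where $u'$ neither starts with $a_i^{\pm1}$ nor ends with $b_i^{\pm1}$. After $l$ steps the length is $|\mu+l\alpha|+|u'|+|\nu+l\beta|$. A folded sector is treated in the same way, unless its word is a power of the conjugating letter and so is constant. Hence it suffices to bound the words just before and after transitions.

In a folded sector these words are powers of letters, and the exponent sums never change. So their lengths are at most $\sigma$. In a straight sector it suffices, by (\ref{value}), to bound the values. If no $\tau_4^{\pm1}$ occurs, the values are constant. If the history meets main states at most at its ends, it lies in one gadget, and each sector takes at most two values $r_i+p_i\eta$, $r_i'+p_i'\eta$, with one and the same $\eta$. In both cases the first alternative holds.

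This covers all computations with a folded sector. Indeed, a non-trivial word is not conjugate both to a power of $a_i$ and to a power of $b_i$, so such a computation omits either all $\tau_4^{\pm1}$, or all $\tau_0^{\pm1},\tau_8^{\pm1}$.

It remains to consider a standard computation visiting a main state. Cut it at the first and the last such visits. Each of the two outer pieces lies in one gadget, so its words have length $O(\sigma)$ by the argument above. By Lemma \ref{standard}, it consists of at most nine transitions and eight runs of loops. A run changes some exponent sum by at least its length, so the outer pieces have length $O(\sigma)$. The middle piece follows a reduced path in $\ccc$ whose ends have norm at most $\sigma'$, where $\sigma\le\sigma'=O(\sigma)$. Apply Lemmas \ref{paths}(b) and \ref{standard}. In the first case all words have length $O(\sigma)$. In the second they have length $O(B^j)=O(2^{m(j)}\sigma)$, the middle piece has length $\asymp jB^j$, and the outer pieces have length $O(B^j)$.
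\endproof

\begin{lemma}\label{slow}
There is $c>0$ such that in every standard computation that starts at $X_j$ and has length less than $cT_j$, all words of the first sector have length at least $cB^j-1$.
\end{lemma}

\proof The value of the first sector changes only in gadgets of type (I4), which are attached to the states $\bar q$. By Lemmas \ref{paths}(a) and \ref{standard}, to reach such a state one must pass $j+2$ edges of $\ccc$, each taking $\asymp B^j$ steps. Until then the value is $B^j$, and (\ref{value}) applies.
\endproof

The group $G$ is generated by the {\em tape letters} $a_i,b_i$, the {\em state letters} $k_i(z)$ for all vertices $z$ of $\Gamma$, and the {\em $\theta$-letters} $\theta_i$ for all positive rules $\theta$. The index $i$ is taken modulo $4$. For each positive rule $\theta$ from $z$ to $z'$ and each $i$ we impose the relations
\begin{equation}\label{rel}
\theta_{i-1}\iv k_i(z)\theta_i=b_{i-1}^{\beta_{i-1}(\theta)}k_i(z')a_i^{\alpha_i(\theta)},\qquad \theta_i\iv y\theta_i=y\quad(y\in Y_i(\theta)).
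\end{equation}

Let $F$ be the free group on the tape and state letters. For each $\theta$, choose an automorphism $\phi$ of $F$ that fixes the tape letters and sends each $k_i(z)$ to the right side of its relation in (\ref{rel}). Put $w_i=k_1(z)\cdots k_i(z)$. Three of the relations say that $\theta_i=w_i\iv\theta_4\phi(w_i)$ for $i=1,2,3$. After these letters are eliminated, the rest say that $\theta_4\iv f\theta_4=\phi(f)$ for all $f$ in the subgroup generated by $w_4$, $Y_4(\theta)$ and $w_iY_i(\theta)w_i\iv$, $i=1,2,3$. Thus $G$ is a multiple HNN extension of $F$ with stable letters $\theta_4$.

Encode a state $z$ and four straight sectors by the word $W=k_1(z)u_1\cdots k_4(z)u_4$. Put $\hat\theta=\theta_4b_4^{\beta_4(\theta)}$, and extend this notation multiplicatively to histories. By (\ref{rel}), a standard computation from $W$ to $W'$ with history $H$ gives
\begin{equation}\label{conj}
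\hat H\iv W\hat H=W'\quad\text{in }G .
\end{equation}
We write $W_j$ for the word encoding $X_j$.

\section{Proof}

A van Kampen diagram is {\em reduced} if no two of its cells are mirror images across a common edge. Diagrams of minimal area are reduced. The two kinds of relations in (\ref{rel}) give {\em state cells} and {\em tape cells}. Each cell has two $\theta$-edges, each state cell has two state edges, and each tape cell has two tape edges. Chaining cells along these pairs of edges as far as possible gives {\em $\theta$-bands}, {\em state bands} and {\em tape bands}. We allow bands with one edge and no cells. The {\em median} of a band joins the midpoints of its successive edges. We regard a diagram as slightly thickened to a disc. A band that is not an annulus ends on the boundary, except that a tape band may also end on a state cell.

The following is a standard property of $S$-machines (compare \cite[Lemma 2.1]{OS}).

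\begin{lemma}\label{annuli}
In a reduced diagram no band is an annulus, and a $\theta$-band has at most one cell in common with any state band or tape band.
\end{lemma}

\proof The medians of the $\theta$-bands are disjoint and each separates the disc, so they are the edges of a dual tree. A state or tape band traces a path in this tree. If the band is closed or meets a $\theta$-band twice, this path backtracks. Then two consecutive cells of the band lie in one $\theta$-band, and their common edge lies on the same side of it in both cells. These cells are mirror images, a contradiction.

An innermost $\theta$-annulus would enclose no cells. The state band through one of its state cells would then meet it twice. If it had no state cells, the same would hold for the tape band through any of its cells.
\endproof

The medians of the state bands of a reduced diagram cut it into {\em regions}, which are the vertices of another dual tree. Every tape band lies in one region. By Lemma \ref{annuli}, a $\theta$-band passes through a region at most once, so at most two of its state cells meet that region.

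A {\em strip} is a sequence of state bands $\kkk_0,\dots,\kkk_4$ forming a reduced path in this tree. Let $R_l$ be the region between $\kkk_{l-1}$ and $\kkk_l$. A $\theta$-band is a {\em through band} if it crosses both $\kkk_0$ and $\kkk_4$. We order the through bands along $\kkk_0$.

\begin{lemma}\label{strip}
(a) The through bands of a strip are the steps of a computation, with one sector for each $R_l$. The number of tape cells of a through band in $R_l$ is the length of the word of that sector before or after the step.

(b) Let $E$ be a set of boundary edges that contains an end of every non-through $\theta$-band meeting $R_l$. Call an end of a tape band in $R_l$ {\em marginal} if it lies in $E$, on a non-through $\theta$-band, or on the first or last through band. There are $O(|E|+1)$ marginal ends.
\end{lemma}

\proof (a) The medians of two successive through bands, of $\kkk_0$ and of $\kkk_4$ bound a rectangle. Any other $\theta$-band entering it would have to cross both $\kkk_0$ and $\kkk_4$. So there is none, and the facing sides of the two through bands have freely equal labels in each $R_l$.

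Consecutive $\theta$-edges in a $\theta$-band change their index only as prescribed by (\ref{rel}). Hence, in a through band for a rule $\theta$, the piece from $\kkk_{l-1}$ to $\kkk_l$ has one side labeled by
$$(k_i(z)uk_{i+1}(z))^{\pm1},\qquad k_i(z)uk_i(z)\iv\qquad\text{or}\qquad k_{i+1}(z)\iv uk_{i+1}(z),$$
where $u$ is the word in $Y_i(\theta)$ spelled by its tape cells. The index $i$ and the choice among these forms depend only on $\kkk_{l-1}$ and $\kkk_l$. On the other side, $u$ is changed by the corresponding law in (\ref{laws}). Since the diagram is reduced, $u$ is reduced, $u\ne1$ in the last two cases, and the history is reduced. If no sector is folded, all four types occur.

(b) At most $|E|+2$ $\theta$-bands are involved. Each has at most two state cells meeting $R_l$, and these have boundedly many tape edges.
\endproof

\begin{lemma}\label{area}
There is a constant $D\geq B$ such that $\delta(n)=O(2^{m(j)}n^2)$, where $j$ is the largest integer with $T_j\le Dn$.
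\end{lemma}

\proof Choose $D\ge B$ so that, in the second alternative of Lemma \ref{width}, the corresponding $T_i$ is at most $Dt$. For $1\le i\le j$, inequalities (\ref{m}) and $B\ge4$ give
\begin{equation}\label{root}
2^{m(i)}T_i\le2^{m(j)}2^{j-i}T_i\le2^{m(j)}\sqrt{T_iT_j}.
\end{equation}

Take a reduced diagram of perimeter at most $n$. By Lemma \ref{annuli}, it has at most $n^2/4$ state cells. To count the tape cells, choose a root in the tree of regions. For a region $R$ other than the root, let $n(R)$ be the number of boundary edges cut off from the root by the state band leading to $R$, including the two ends of that band. For the root put $n(R)=n$. Every $\theta$-band meeting $R$ has an end among these edges. So at most $n(R)$ $\theta$-bands meet $R$, and $R$ contains $O(n(R))$ tape bands. Hence it contains $O(n(R)^2)$ tape cells. We use this bound for the root.

For every region with children, declare one child $R'$ with the largest $n(R')$ to be {\em heavy}. Any other child $R''$ of $R$ has $n(R'')\le n(R)/2$. Let $R^{(4)}$ be obtained from $R$ by passing to the heavy child four times, and put
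$$\sigma(R)=n(R)-n(R^{(4)}),$$
with $\sigma(R)=n(R)$ if $R^{(4)}$ does not exist. We claim that a region $R$ other than the root contains
\begin{equation}\label{region}
O\big(2^{m(j)}\sigma(R)\sqrt{n\cdot n(R)}\big)
\end{equation}
tape cells. This is already known if $R^{(4)}$ does not exist.

Otherwise, consider the strip formed by the state bands leading to $R$ and to its four successive heavy descendants, so that $R_1=R$. Let $E$ be the set of $\sigma=\sigma(R)$ boundary edges counted in $n(R)$ but not in $n(R^{(4)})$. It satisfies the hypothesis of Lemma \ref{strip}(b) for every $R_l$, and contains all boundary tape edges of $R_l$.

Let $\ttt$ be a non-through $\theta$-band, or the first or last through band. One side of $\ttt$ contains no through band, because a $\theta$-band separating two through bands is itself a through band. Each tape band crossing $\ttt$ in $R_l$ has an end on that side, and this end is marginal. So $\ttt$ has $O(\sigma)$ tape cells in $R_l$. In particular, the non-through bands contribute $O(\sigma n(R))$ tape cells to $R$.

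The through bands, if any, form a computation of length $t\le n(R)$. We have just seen that its first and last words have length $O(\sigma)$. By Lemma \ref{width}, they contribute either $O(\sigma n(R))$ cells, or $O(2^{m(i)}T_i\sigma)$ cells for some $i$ with $T_i\le Dt\le Dn(R)$. In the latter case $i\le j$, and (\ref{root}) gives (\ref{region}).

The tree splits into maximal descending paths of heavy children. Along such a path with top $R_0$, the sum of the numbers $\sigma(R)$ telescopes to at most $4n(R_0)$. Consider the tops $R_0$ that are reached from the root by exactly $l$ non-heavy steps. They cut off disjoint parts of the boundary, and each has $n(R_0)\le2^{-l}n$. Therefore
$$\sum_R\sigma(R)\sqrt{n(R)}\le4\sum_{R_0}n(R_0)^{3/2}\le4n^{3/2}\sum_{l\ge0}2^{-l/2}=O(n^{3/2}).$$
Together with (\ref{region}), this proves the lemma.
\endproof

For large $n$, the number $j$ in Lemma \ref{area} is at most $n$, so $2^{m(j)}\le g(j)\le g(n)$. There are infinitely many $j$ with $m(j)=0$, and for large such $j$ the lemma gives $\delta(n)=O(n^2)$ at $n=\lceil T_j/D\rceil$. This proves part (1) of Theorem \ref{main}. The next lemma proves part (2).

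\begin{lemma}\label{length}
The filling length of $G$ is linear.
\end{lemma}

\proof The tape letters and $\theta$-letters, subject only to the commutation relations in (\ref{rel}), define a right-angled Artin group $V$. A word trivial in $V$ can be made empty by commutations and cancellations, without increasing its length.

Let $w=1$ in $G$ and $|w|=n$. If $w$ has no state letters, a reduced diagram for it has no state cells, so $w=1$ in $V$. Otherwise some state band of a reduced diagram has ends $k,k'$ such that $w$ is the word $w'kvk'w''$ and $v$ has no state letters. Let $v_1$ and $v_2$ be the labels of the sides of this band, with $v_1$ facing $v$. Then $v=v_1$ in $V$. Every $\theta$-band crossing this state band ends on $v$. So $v_1$ and $v_2$ each have at most as many $\theta$-letters as $v$. Also, the length of each is at most $C$ times its number of $\theta$-letters, where $C$ is the maximal length of a relator.

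Replace $v$ by $vv_1\iv v_1$ and then by $v_1$. Now move across the band one cell at a time, to obtain $w'v_2w''$. The words used have length $O(|w|)$.

Repeat this operation until no state letters remain. The number of $\theta$-letters does not increase from one operation to the next. A previously inserted word $v_2$ has no state letters, so each operation either removes it entirely or leaves it intact. Thus after every operation the word consists of original letters and of inserted subwords of total length at most $Cn$. All intermediate words therefore have length $O(n)$.
\endproof

It remains to prove part (3). We first show that the powers of $W_j$ cannot be traversed in short steps.

\begin{lemma}\label{far}
There is $\varepsilon>0$ such that, for all large $j$, every element of $F$ whose reduced form contains the subword $W_j^{\,j}k_1(\star)$ has length at least $\varepsilon T_j$ in $G$.
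\end{lemma}

\proof Let $W$ be this reduced form, and let $W=U$ in $G$. We may assume $|U|<cT_j$, with $c$ from Lemma \ref{slow}. Take a reduced diagram with boundary label $WU\iv$. No $\theta$-band ends on $W$. Hence a state band with both ends on $W$ would have no cells and would cut off no cells, contradicting the fact that $W$ is reduced. So all state bands starting on $W$ end on $U$.

Each of the $j$ occurrences of $W_jk_1(\star)$ in our subword gives a strip. Let $E$ be the set of edges of $U$ strictly between the ends of its bands $\kkk_0$ and $\kkk_4$. These $j$ sets are disjoint, and each satisfies the hypothesis of Lemma \ref{strip}(b). We count marginal ends in the region $R_1$, which meets $W$ along the subword $a_1^{B^j}$.

Suppose there is no through band. The $B^j$ tape bands starting on this subword cannot return to it, since it is a positive word. So each has a marginal end.

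Suppose there are through bands. As in Lemma \ref{strip}(a), no cells lie between $W$ and the one nearest to $W$. So they form a standard computation starting at $X_j$, of length at most $|U|$. By Lemma \ref{slow}, at least $cB^j-1$ tape bands cross the last through band in $R_1$. Their ends on the side away from $W$ are marginal.

In both cases Lemma \ref{strip}(b) shows that, for large $j$, the number $|E|$ is at least a fixed positive multiple of $B^j$. Summing over the $j$ strips proves the lemma.
\endproof

By Lemmas \ref{paths}(a) and \ref{standard}, the two maximal directed paths from $X_j$ give standard computations from $W_j$ to words $Z,Z'$ of length $O(2^{-m(j)}B^j)$. Their histories $H,H'$ have length $\asymp T_j$ and start with different positive rules $\theta,\theta'$. Put $N=j2^{m(j)}$. By (\ref{conj}), the words
$$\hat HZ^N\hat H\iv\qquad\text{and}\qquad\hat H'(Z')^N(\hat H')\iv$$
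label two paths $\gamma_j,\gamma_j'$ from $1$ to $W_j^N$ in the Cayley graph. Both have length $\asymp T_j$.

Killing $F$ and forgetting the indices of $\theta$-letters maps $G$ onto the free group on the positive rules. The interior vertices of $\gamma_j$ and $\gamma_j'$ map to non-empty prefixes of the reduced words $H$ and $H'$, so they are not in $F$. Let $\Omega$ be the component of the Cayley graph with $F$ removed that contains the interior of $\gamma_j$. It contains $\theta_4$. The map $x\mapsto xF$ takes paths in the Cayley graph to paths in the Bass--Serre tree, where $\theta_4F$ and $\theta_4'F$ are distinct neighbors of $F$. So every path from $\theta_4$ to $\theta_4'$ meets $F$. Hence $\gamma_j'$ is disjoint from $\Omega$.

Now fix $\omega$ and $d$. We can choose $j_n\to\infty$ such that
\begin{equation}\label{scale}
0<\rho=\lim\nolimits_\omega T_{j_n}/d_n<\infty,\qquad\lim\nolimits_\omega m(j_n)=\infty .
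\end{equation}
Indeed, first take $j_n$ with $T_{j_n}\le d_n<T_{j_n+1}$ for large $n$, and note that $T_{j+1}\le2BT_j$. If the second condition fails, then $m(j_n)$ equals a constant $h$ for $\omega$-almost all $n$. For large such $n$, the index $j_n$ lies in the descending part of a block of Lemma \ref{clock}, and the next block starts at $j_n+h+1$. The first terms of the blocks tend to infinity, so replacing $j_n$ by $j_n+h+1$ gives (\ref{scale}).

Parametrize $\gamma_{j_n}$ and $\gamma_{j_n}'$ at constant speed by the upper and lower halves of a circle. These loops converge to a Lipschitz loop in $\Con_\omega(G,d)$. Suppose that it extends to a continuous map of the disc. Triangulate the disc so that adjacent vertices have images at distance less than $\varepsilon\rho/2$. We require both ends of the half-circles, and some interior point of each half-circle, to be vertices. Let $L$ be the number of triangles.

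Represent the image of each vertex by a sequence in $G$, using for boundary vertices the nearest vertices of the loops. For $\omega$-almost all $n$, with $j=j_n$, we obtain a map from the vertices of the triangulation to $G$ with the following properties. Adjacent vertices go to elements at distance less than $\varepsilon T_j/2$. The ends of the half-circles go to $1$ and $W_j^N$. The other boundary vertices go to the interiors of $\gamma_j$ and $\gamma_j'$ respectively.

Color a vertex black if its image lies in $\Omega$, and white otherwise. Exactly two boundary edges have ends of different colors, one at each end of the upper half-circle. Every triangle has zero or two such edges. So these two boundary edges are joined by a chain of at most $L$ triangles, consecutive ones sharing a two-colored edge. A geodesic between the images of the ends of a two-colored edge must meet $F$. Choosing a point of $F$ on each of these geodesics, we get elements
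$$1=f_0,\ f_1,\ \dots,\ f_l=W_j^N\quad\text{of }F,\qquad l\le L,\qquad\dist(f_{i-1},f_i)<\varepsilon T_j .$$

In the Cayley tree of $F$, the segments $[f_{i-1},f_i]$ cover the segment labeled by the reduced word $W_j^N$. By Lemma \ref{far}, none of them covers a subword $W_j^{\,j}k_1(\star)$. So each covers a part of length less than $(j+2)|W_j|$. Therefore $j2^{m(j)}=N\le L(j+2)$, and $2^{m(j_n)}\le3L$ for $\omega$-almost all $n$. This contradicts (\ref{scale}). Hence $\Con_\omega(G,d)$ is not simply connected, and Theorem \ref{main} is proved.

\medskip

\noindent{\em Proof of Corollary \ref{sharp}.} Theorem \ref{main} shows that (c) implies (b), and (b) clearly implies (a). Let a group as in (a) satisfy $\delta(n)\le Cn^2g(n)$ for an integer $C$. By Papasoglu's theorem, $\delta(n)/n^2$ is unbounded. The words representing $1$ can be enumerated, and the area of each of them can be computed by searching through diagrams in order of increasing area. So, given $h\ge1$, we can effectively find such a word $w_h$ of area greater than $Ch|w_h|^2$. Then $g(|w_h|)\ge h$. The function
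$$n\mapsto\max\big(\{1\}\cup\{h\le n: |w_h|\le n\}\big)$$
is computable, non-decreasing, unbounded and at most $g$. \qed

\begin{thebibliography}{99}

\bibitem{Bennett} C. H. Bennett. Logical reversibility of computation. IBM J. Res. Develop. 17 (1973), 525--532.

\bibitem{Gromov} M. Gromov. Asymptotic invariants of infinite groups. Geometric group theory, Vol. 2, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{Minsky} M. L. Minsky. Computation: finite and infinite machines. Prentice-Hall, 1967.

\bibitem{Ol07} A. Yu. Ol'shanskii. Groups with quadratic-non-quadratic Dehn functions. Internat. J. Algebra Comput. 17 (2007); arXiv math/0504349.

\bibitem{Ol18} A. Yu. Ol'shanskii. Polynomially-bounded Dehn functions of groups. J. Comb. Algebra 2 (2018); arXiv 1710.00550.

\bibitem{OS} A. Yu. Ol'shanskii, M. V. Sapir. Groups with non-simply connected asymptotic cones. arXiv math/0501542.

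\bibitem{OS06} A. Yu. Ol'shanskii, M. V. Sapir. Groups with small Dehn functions and bipartite chord diagrams. Geom. Funct. Anal. 16 (2006); arXiv math/0411174.

\bibitem{OS07} A. Yu. Ol'shanskii, M. V. Sapir. A finitely presented group with two non-homeomorphic asymptotic cones. Internat. J. Algebra Comput. 17 (2007); arXiv math/0504350.

\bibitem{Pap} P. Papasoglu. On the asymptotic cone of groups satisfying a quadratic isoperimetric inequality. J. Differential Geom. 44 (1996), 789--806.

\bibitem{Riley} T. R. Riley. Higher connectedness of asymptotic cones. Topology 42 (2003), 1289--1352.

\bibitem{SBR} M. V. Sapir, J.-C. Birget, E. Rips. Isoperimetric and isodiametric functions of groups. Ann. of Math. 156 (2002), 345--466.

\bibitem{ST} D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. J. Comput. System Sci. 26 (1983), 362--391.

\end{thebibliography}

\end{document}
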